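\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSc}{\mathcal{S}^{\mathrm{c}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title{Sharp Conditions for the Sparsistency of\\ $\ell_1$-Regularized $M$-Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
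\maketitle

\begin{abstract}
We determine how much non-linearity an $\ell_1$-regularized $M$-estimator can tolerate while still recovering the support. We give a deterministic sufficient condition in terms of the linearization error of the gradient, and show that the bound it places on this error cannot be relaxed. The result contains the main theorem of Li, Scarlett, Ravikumar and Cevher, and gives the exact threshold under their smoothness condition. For logistic regression with a fixed design, the worst-case sample complexity under irrepresentability is shown to be of order $\min\{\gamma,\nu\}^2s^2\log p$, where $\gamma$ bounds the entries of the design and $\nu$ bounds the norms of its rows on the support. With fewer samples, recovery can fail for all regularization parameters at once, so the $s\log p$ law of linear regression does not extend to logistic regression in general. We prove that it does extend to Gaussian and independent designs, for a class of losses that need not be twice differentiable. We also reduce the sample size for Ising model selection under population incoherence from $d^3\log p$ to $d^2\log p$.
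\end{abstract}

\section{Introduction}

An estimator of a sparse vector is \emph{sparsistent} if it finds the support of that vector with probability tending to one. For $\ell_1$-regularized least squares this property is well understood \cite{Meinshausen06,Zhao2006,Wainwright2009}. With $s$ relevant variables out of $p$, and under an irrepresentability condition, the smallest coefficient only has to exceed the noise level $\sqrt{n^{-1}\log p}$ by a factor depending on the design. When the coefficients are of size $s^{-1/2}$, this leads to $n\asymp s\log p$ samples.

The guarantees for non-linear models are weaker. Li, Scarlett, Ravikumar and Cevher \cite{Li2015} treated general convex losses under a local structured smoothness condition (LSSC) with parameter $K$, and obtained laws of the form $n\gg K^2s^2\log p$. Lee, Sun and Taylor \cite{Lee2015} reached a similar conclusion for losses with a Lipschitz Hessian. Results for particular models \cite{Bach2010,Bunea08,Fan2011,Ravikumar2010,Ravikumar2011} likewise restrict the sparsity more severely than in the linear case. This leaves two questions. What is the weakest smoothness requirement that suffices, a question raised in \cite{Li2015}? And is the quadratic dependence on $s$ a feature of the estimator or of the proofs?

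We address both. Our main theorem (Theorem \ref{thm_main}) replaces the LSSC by one inequality on the \emph{linearization error} of the gradient. It implies \cite[Thm.~5.1]{Li2015}, lowers the required signal strength by a factor of up to $\sqrt s$, and has a matching converse (Theorem \ref{thm_converse}). For logistic regression, we show that the quadratic dependence is real, and we find the exact order of the worst-case sample complexity (Corollary \ref{cor_logistic} and Theorem \ref{thm_lower}). We then show that the linear dependence is restored when the covariates have linear conditional means (Theorem \ref{thm_linear}). To our knowledge, neither the quadratic lower bound nor this linear upper bound was previously known.

The proof of the main theorem uses the primal-dual witness method \cite{Wainwright2009} together with a fixed-point argument, an idea taken from \cite{Ravikumar2011} (see also \cite{Fan2011}). We run that argument on a box in gradient coordinates and around an arbitrary reference matrix. The first choice makes the condition exact, and the second allows population assumptions to be used directly.

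Section \ref{sec_setup} fixes the setting. The linearization error is defined in Section \ref{sec_error} and bounded for several losses in Section \ref{sec_examples}. Section \ref{sec_det} contains the main theorem and its converse, and Section \ref{sec_appl} the statistical results. Section \ref{sec_disc} discusses what remains open. The remaining proofs are in the appendices.

\section{Problem Setup} \label{sec_setup}

Let $\beta^*\in\R^p$ have support $\cS$ of size $s\ge1$, and let $\beta_{\min}:=\min_{k\in\cS}\abs{\beta^*_k}$. The loss $L_n$, built from $n$ samples, is convex and differentiable on an open convex set $\dom L_n$ containing $\beta^*$. For $\tau>0$ we study the minimizers $\hat\beta$ of
\begin{equation}
F(\beta):=L_n(\beta)+\tau\norm{\beta}_1 . \label{eq_F}
\end{equation}

\begin{defn}[Sign Recovery]
We say that \emph{sign recovery} holds if $F$ has a minimizer and every minimizer satisfies $\sign\hat\beta=\sign\beta^*$.
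\end{defn}

Our positive results establish sign recovery. Our negative results rule out even the weaker event $\supp\hat\beta=\cS$.

\subsection*{Notations and Basic Definitions}
Subscripts such as $v_\cS$ and $A_{\cSc,\cS}$ select sub-vectors and sub-matrices. For a matrix, $\norm{A}_\infty$ is the largest $\ell_1$-norm of a row and $\norm{A}_{\max}$ is the largest absolute entry. The all-ones vector is $\one$, and $\sigma(t):=(1+e^{-t})^{-1}$. We put $z:=\sign\beta^*$, and call $\eta:=\norm{\nabla L_n(\beta^*)}_\infty$ the noise level. For a design $x_1,\dots,x_n\in\R^p$ with entries $x_{ij}$, we follow \cite{Li2015} in writing
\[
\gamma_n:=\max_i\norm{x_i}_\infty,\qquad \nu_n:=\max_i\norm{(x_i)_\cS}_2 .
\]
The design is \emph{normalized} if $\sum_ix_{ij}^2\le n$ for every $j$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The Linearization Error} \label{sec_error}

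A \emph{reference matrix} is any $H\in\R^{p\times p}$ for which $H_{\cS,\cS}$ is symmetric and positive definite. The usual choices are $\nabla^2L_n(\beta^*)$ and its expectation. Let $\lambda$ be the smallest eigenvalue of $H_{\cS,\cS}$, and let
\[
b:=\norm{H_{\cS,\cS}^{-1}}_\infty\le\sqrt s/\lambda .
\]

\begin{defn}[Linearization Error]
For $\rho>0$, let $\cT_\rho:=\{\delta\in\R^p:\delta_{\cSc}=0,\ \norm{(H\delta)_\cS}_\infty\le\rho\}$, and define
\[
\Omega(\rho):=\sup_{\delta\in\cT_\rho}\norm{\nabla L_n(\beta^*+\delta)-H\delta}_\infty ,
\]
with $\Omega(\rho):=\infty$ if $\beta^*+\cT_\rho\not\subseteq\dom L_n$.
\end{defn}

This quantity accounts at once for the noise, the non-linearity, and any mismatch between $H$ and the Hessian. Every $\delta\in\cT_\rho$ has the form $\delta_\cS=H_{\cS,\cS}^{-1}a$ with $\norm a_\infty\le\rho$, and therefore
\begin{equation}
\norm\delta_\infty\le b\rho,\qquad \norm\delta_2\le\frac{\sqrt s\rho}{\lambda},\qquad \norm\delta_1\le\frac{s\rho}{\lambda},\qquad \delta^TH\delta\le\frac{s\rho^2}{\lambda}. \label{eq_box}
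\end{equation}

\section{Examples} \label{sec_examples}

Throughout this section $H=\nabla^2L_n(\beta^*)$ and $\delta\in\cT_\rho$. We write $R(\delta):=\nabla L_n(\beta^*+\delta)-\nabla L_n(\beta^*)-H\delta$, so that $\Omega(\rho)\le\eta+\sup_\delta\norm{R(\delta)}_\infty$.

\begin{exmp}[LSSC] \label{ex_lssc}
A $\mathcal C^3$ loss satisfies the LSSC \cite{Li2015} with parameter $K$ on a set $\mathcal N$ if $\norm{D^3L_n(\beta)[u,u]}_\infty\le K\norm u_2^2$ for all $\beta\in\mathcal N$ and all $u$ supported on $\cS$. If $\beta^*+\cT_\rho\subseteq\mathcal N$, Taylor's formula gives $\norm{R(\delta)}_\infty\le K\norm\delta_2^2/2$. Hence $\Omega(\rho)\le\eta+Ks\rho^2/(2\lambda^2)$.
\end{exmp}

\begin{exmp}[Logistic loss] \label{ex_logistic}
Let $L_n(\beta)=\frac1n\sum_i[\ln(1+e^{\ip{x_i}\beta})-y_i\ip{x_i}\beta]$ with a normalized design, and let
\[
\kappa_n:=\min\{\gamma_n,\ \nu_n/\sqrt\lambda\}.
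\]
Suppose that $\kappa_ns\rho/\lambda\le1$. Since $\lambda\le1/4$, \eqref{eq_box} shows that $u_i:=\ip{x_i}\delta$ satisfies $\abs{u_i}\le1$. As in \cite{Bach2010}, we use $\abs{\sigma''}\le\sigma'$, which gives
\[
\abs{\sigma(t+u)-\sigma(t)-\sigma'(t)u}\le\sigma'(t)(e^{\abs u}-1-\abs u)\le\sigma'(t)u^2\qquad(\abs u\le1).
\]
Consequently
\begin{equation}
\abs{R_j(\delta)}\le\frac1n\sum_i\sigma'(\ip{x_i}{\beta^*})\abs{x_{ij}}u_i^2 . \label{eq_logrem}
\end{equation}
The right-hand side is at most $\gamma_n\delta^TH\delta$. By the Cauchy--Schwarz inequality it is also at most $\nu_n\norm\delta_2(H_{jj}\,\delta^TH\delta)^{1/2}$, and $H_{jj}\le1/4$. By \eqref{eq_box}, $\Omega(\rho)\le\eta+\kappa_ns\rho^2/\lambda$.
\end{exmp}

\begin{exmp}[Gamma loss] \label{ex_gamma}
Let $L_n(\beta)=\frac1n\sum_i[y_i\ip{x_i}\beta-\ln\ip{x_i}\beta]$, where $\ip{x_i}{\beta^*}\ge\mu>0$. With $\tilde x_i:=x_i/\ip{x_i}{\beta^*}$ and $u_i:=\ip{\tilde x_i}\delta$, we have
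\[
R(\delta)=-\frac1n\sum_i\frac{u_i^2}{1+u_i}\,\tilde x_i,\qquad \frac1n\sum_iu_i^2=\delta^TH\delta .
\]
If $\gamma_ns\rho/(\mu\lambda)\le1/2$, then $\abs{u_i}\le1/2$, and so $\Omega(\rho)\le\eta+2\gamma_ns\rho^2/(\mu\lambda)$.
\end{exmp}

\begin{exmp}[Log-determinant loss] \label{ex_logdet}
Let $L_n(\Theta)=\mathrm{Tr}(\hat\Sigma\Theta)-\ln\det\Theta$. Here $\R^p$ is replaced by the symmetric matrices, with the trace inner product and the entry-wise $\ell_1$- and $\ell_\infty$-norms; this changes nothing in the proof of Theorem \ref{thm_main}. Let $\Theta^*=\Sigma^{-1}$ have at most $d$ non-zero entries per row. Put $H=\Sigma\otimes\Sigma$, $\kappa_\Sigma:=\norm\Sigma_\infty$ and $\kappa_\Gamma:=\Vert H_{\cS,\cS}^{-1}\Vert_\infty$, and suppose that $\Vert H_{\cSc,\cS}H_{\cS,\cS}^{-1}\Vert_\infty\le1$.

For $\Delta\in\cT_\rho$, the last assumption bounds \emph{all} entries of $A:=\Sigma\Delta\Sigma$ by $\rho$. Moreover $\norm{\Sigma\Delta}_\infty\le q:=\kappa_\Sigma\kappa_\Gamma d\rho$. If $q<1$, then $\Theta^*+\Delta$ is positive definite, and the Neumann series gives $R(\Delta)=\sum_{k\ge1}(-\Sigma\Delta)^kA$. Hence $\Omega(\rho)\le\eta+\rho q/(1-q)$, where $\eta=\Vert\hat\Sigma-\Sigma\Vert_{\max}$.
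\end{exmp}

\section{Deterministic Conditions} \label{sec_det}

\begin{thm} \label{thm_main}
Let $H$ be a reference matrix, let $\alpha\in(0,1]$, and put $\rho:=2\tau/(2-\alpha)\in(\tau,2\tau]$. Suppose that the following hold.
\begin{enumerate}
\item \emph{(Irrepresentability)} $\norm{H_{\cSc,\cS}H_{\cS,\cS}^{-1}}_\infty\le1-\alpha$.
\item \emph{(Linearization)} $\Omega(\rho)<\alpha\rho/2$.
\item \emph{(Beta-min)} $\beta_{\min}>b\rho$.
\end{enumerate}
Then sign recovery holds, and every minimizer lies in $\beta^*+\cT_\rho$. In particular, $\Vert\hat\beta-\beta^*\Vert_\infty\le b\rho$ and $\Vert\hat\beta-\beta^*\Vert_2\le\sqrt s\rho/\lambda$.
\end{thm}

No second or third derivative is required. When the LSSC is available, we obtain the following.

\begin{cor} \label{cor_lssc}
Let $H=\nabla^2L_n(\beta^*)$, and let $L_n$ satisfy the LSSC with parameter $K$ on $\beta^*+\cT_\rho$. Suppose that conditions 1 and 3 hold, and that
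\begin{equation}
\eta+\frac{Ks\rho^2}{2\lambda^2}<\frac{\alpha\rho}2 . \label{eq_window}
\end{equation}
Then the conclusions of Theorem \ref{thm_main} hold and the minimizer is unique. For $K>0$, some $\tau$ satisfies \eqref{eq_window} if and only if $\eta<\alpha^2\lambda^2/(8Ks)$.
\end{cor}

The corollary contains \cite[Thm.~5.1]{Li2015}. That theorem assumes irrepresentability, uniqueness of the restricted minimizer, and
\[
\eta\le\frac{\alpha\tau}4,\qquad \tau<\frac{\alpha\lambda^2}{4(\alpha+4)^2Ks},\qquad \beta_{\min}>r_n:=\frac{(\alpha+4)\sqrt s\,\tau}\lambda ,
\]
together with the LSSC on the ball of radius $r_n$ around $\beta^*$ among vectors supported on $\cS$. By \eqref{eq_box}, this ball contains $\beta^*+\cT_\rho$, and $b\rho<r_n$. The left-hand side of \eqref{eq_window} is then at most $\alpha\tau/4+\alpha\tau/32<\alpha\rho/2$. The corollary enlarges the admissible noise level by the factor $2(\alpha+4)^2$, and replaces $\sqrt s/\lambda$ by $b$ in the beta-min condition.

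The next result shows that the bound in condition 2 cannot be relaxed, whatever the shape of $\Omega$.

\begin{thm} \label{thm_converse}
Let $p=s+1$, $\lambda>0$, $\alpha\in(0,1)$, and let $\beta^*$ be positive on $\cS=\{1,\dots,s\}$. Let $\omega:[0,\infty)\to[0,\infty)$ be $\mathcal C^1$, with $\omega'(0)=0$, $\omega'\ge0$ and $\sup\omega'<1$. There is a strongly convex loss whose Hessian $H$ at $\beta^*$ satisfies $H_{\cS,\cS}=\lambda I$ and condition 1, whose linearization error is $\Omega=\omega$, and for which
\[
\supp\hat\beta=\cS\quad\Longrightarrow\quad\Omega(\rho)\le\alpha\rho/2
\]
for every $\tau>0$. Furthermore, given $K>0$ and $\eta\ge0$, one can choose $\omega$ so that the loss has noise level $\eta$, satisfies the LSSC with parameter $K$ on $\R^p$, and has $\supp\hat\beta\ne\cS$ whenever \eqref{eq_window} is strictly reversed.
\end{thm}

Thus $\alpha^2\lambda^2/(8Ks)$ is the exact noise threshold under the LSSC: above it, there is a loss for which no $\tau$ works. Better sample complexities can only come from information that $K$ does not record, such as the direct bounds on $\Omega$ in Examples \ref{ex_logistic}--\ref{ex_logdet}.

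\section{Applications} \label{sec_appl}

All bounds in this section are non-asymptotic, so $s$ and $p$ may grow with $n$.

\subsection{Logistic Regression}

Fix a normalized design, and let $y_i\in\{0,1\}$ be independent with means $\sigma(\ip{x_i}{\beta^*})$. Let $L_n$, $H$ and $\kappa_n$ be as in Example \ref{ex_logistic}.

\begin{cor} \label{cor_logistic}
Suppose that condition 1 holds, $\tau\le\alpha\lambda/(8\kappa_ns)$, and $\beta_{\min}>2b\tau$. Then sign recovery holds with probability at least $1-2p\,e^{-n\alpha^2\tau^2/8}$.
\end{cor}

For $\tau=4\alpha^{-1}\sqrt{n^{-1}\log p}$, the failure probability is at most $2/p$. With $\alpha$ and $\lambda$ bounded away from zero, the condition on $\tau$ becomes
\begin{equation}
n\ge C\min\{\gamma_n,\nu_n\}^2s^2\log p . \label{eq_rate}
\end{equation}
In place of $\min\{\gamma_n,\nu_n\}^2$, the factor in \cite{Li2015} is $\nu_n^4\gamma_n^2$. In \cite{Bach2010}, which needs irrepresentability only for the true sign vector, it is $\max_i\norm{x_i}_2^2$. For $\pm1$ designs these factors are $s^2$ and $p$, while ours is $1$. The order $s^2\log p$ was obtained for $\pm1$ designs in \cite{Ravikumar2010}, under an additional bound on the largest eigenvalue of the design. All three works need $\beta_{\min}$ of order $\sqrt s\,\tau/\lambda$.

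One might hope to replace $s^2$ by $s$ in \eqref{eq_rate}. This is impossible.

\begin{thm} \label{thm_lower}
There are absolute constants $C_0,c_0,C,c>0$ with the following property. Let $p\ge2s$, $\kappa\ge1$, and
\[
C_0\kappa^2s\log p\le n\le c_0\kappa^2s^2\log p .
\]
Then there are a normalized design and an $s$-sparse $\beta^*$ such that
\begin{enumerate}
\item $\gamma_n\le\kappa$ and $\nu_n\le\max\{\kappa,\sqrt s\}$;
\item $H_{\cSc,\cS}=0$, $\lambda\ge1/120$, $b\le250$, and $\beta_{\min}>8b\sqrt{n^{-1}\log p}$;
\item with probability at least $1-Cp^{-c}$, there is no $\tau>0$ for which $F$ has a minimizer with support $\cS$.
\end{enumerate}
\end{thm}

At $\tau=4\sqrt{n^{-1}\log p}$, this design meets every hypothesis of Corollary \ref{cor_logistic}, with $\alpha=1$, except for the sample size requirement. The mechanism is as follows. The penalty shifts the estimate by a vector of length about $\tau\sqrt s$. At second order, this moves one inactive coordinate of the gradient by about $\kappa s\tau^2$, which has to stay below $\tau$. On the other hand, the noise forces $\tau\ge c\sqrt{n^{-1}\log p}$.

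The two results match over the whole range of parameters. Let $\gamma\ge1$, $\nu\ge\sqrt s$ and $s\ge C_0/c_0$; the restriction on $\nu$ is natural, since $s\lambda\le\nu_n^2/4$. For any $n$ between $C_0s\log p$ and $c_0\min\{\gamma,\nu\}^2s^2\log p$, the choice $\kappa^2=\max\{1,n/(c_0s^2\log p)\}$ yields a counterexample with $\gamma_n\le\gamma$ and $\nu_n\le\nu$. So \eqref{eq_rate} is optimal up to an absolute constant.

\subsection{Random Designs and Ising Models}

Now let the pairs $(x_i,y_i)$ be independent copies of $(x,y)$ from the logistic model, with $\norm x_\infty\le1$. We take as reference the \emph{population} matrix $H=\E[\sigma'(\ip x{\beta^*})xx^T]$.

\begin{cor} \label{cor_random}
Suppose that condition 1 holds, $\tau\le\alpha\lambda/(8s)$, and $\beta_{\min}>2b\tau$. Then sign recovery holds with probability at least $1-4p^2e^{-n\alpha^2\tau^2/72}$.
\end{cor}

In an Ising model of maximum degree $d$, each spin follows a logistic regression on the others with $s\le d$. Take $\tau=18\alpha^{-1}\sqrt{n^{-1}\log p}$ and a union bound over the nodes. Neighborhood selection then recovers the signed graph once $n\ge C\alpha^{-4}\lambda^{-2}d^2\log p$ and the edge weights exceed $b\tau$ in absolute value. Under the same population incoherence condition, \cite[Thm.~1]{Ravikumar2010} requires $n\ge Cd^3\log p$, an upper eigenvalue bound, and weights of order $\sqrt d\,\tau/\lambda$. The gain comes from never transferring the incoherence condition to the sample Hessian.

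\subsection{Designs with Linear Conditional Means}

In Theorem \ref{thm_lower}, an irrelevant covariate depends non-linearly on the relevant ones. We now show that the quadratic barrier disappears when such dependence is excluded.

Let $(x_i,y_i)$ be independent copies of $(x,y)$, where $y$ given $x$ has a positive density $f(\,\cdot\mid\ip x{\beta^*})$ with respect to a fixed measure. Let $L_n(\beta)=\frac1n\sum_i\ell(y_i,\ip{x_i}\beta)$, with $\ell\ge0$ convex and differentiable in its second argument. Put
\[
\psi(y,t):=-\partial_t\ell(y,t),\qquad g(u,t):=\int\psi(y,t)f(y\mid u)\,dy .
\]
We assume the following for some $M\ge1$ and some positive continuous function $\chi$.
\begin{enumerate}
\item[(A)] We have $\abs\psi\le M$, the map $u\mapsto\ln f(y\mid u)$ is $M$-Lipschitz, and $\partial_ug(u,t)\ge\chi(u)$ for all $u,t$.
\item[(B)] The matrix $\Sigma:=\E xx^T$ is finite, and $\E\ip x{\beta^*}^2\le M^2$. For each $k\in\{1,\dots,p\}$ there is a vector $w_k$ such that $\xi_k:=x_k-\ip{w_k}{x_{\cS\setminus k}}$ satisfies $\E[e^{t\xi_k}\mid x_{\cS\setminus k}]\le e^{M^2t^2/2}$ for all $t\in\R$. For $k\in\cS$, also $\E[\xi_k^2\mid x_{\cS\setminus k}]\ge M^{-2}$.
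\end{enumerate}

Assumption (A) holds for logistic regression with $\chi=\sigma'$. For logistic data coded as $y=\pm1$, it also holds for every loss $\phi(yt)$ with $\phi\ge0$ convex, differentiable, non-increasing and Lipschitz, and $\phi'(0)<0$. Indeed, then $\partial_ug=\sigma'(u)(\abs{\phi'(t)}+\abs{\phi'(-t)})\ge\abs{\phi'(0)}\sigma'(u)$.

Assumption (B) forces $\E[\xi_k\mid x_{\cS\setminus k}]=0$, a linearity condition in the spirit of \cite{LiDuan1989}. It covers centered Gaussian designs with bounded $\Sigma_{jj}$ and $(\Sigma_{\cS,\cS}^{-1})_{kk}$. It also covers designs with independent, standardized, sub-Gaussian coordinates.

\begin{thm} \label{thm_linear}
Assume (A) and (B), and let condition 1 hold for $H=\Sigma$. There are $C,c>0$, depending only on $M$ and $\chi$, such that if $n\ge Cs$ and $\beta_{\min}\ge Cb\tau$, then sign recovery holds with probability at least $1-2p\,e^{-cn\alpha^2\tau^2}-se^{-cn}$. In particular, with $\tau$ a suitable multiple of $\alpha^{-1}\sqrt{n^{-1}\log p}$, the failure probability is at most $3/p$ as soon as
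\begin{equation}
n\ge C\alpha^{-2}b^2\beta_{\min}^{-2}\log p . \label{eq_linear}
\end{equation}
\end{thm}

For $\beta_{\min}\asymp s^{-1/2}$ and $b,\alpha\asymp1$, this is the law $n\asymp s\log p$. For logistic regression with independent standardized coordinates and $p\ge2s$, no method can improve the order of \eqref{eq_linear}. To see this, move a smallest coefficient among its $p-s+1$ possible positions. The resulting laws of the data have pairwise Kullback--Leibler divergence at most $n\beta_{\min}^2/4$, and Fano's inequality applies.

The closest earlier result is \cite{Neykov2016}, which gives the $s\log p$ law for the \emph{squared} loss in single index models with Gaussian designs. Thresholded logistic estimates with $n$ proportional to $p$ are analyzed in \cite{Salehi2019}. Our proof leaves out one covariate at a time, a device familiar from \cite{ElKaroui2013}, and makes no Taylor expansion of the loss.

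\subsection{Gamma Regression}

Fix a normalized design with $\ip{x_i}{\beta^*}\ge\mu$. Let the $y_i$ be independent gamma variables with shape $k_0$ and means $1/\ip{x_i}{\beta^*}$, and let $L_n$ and $H$ be as in Example \ref{ex_gamma}.

\begin{cor} \label{cor_gamma}
Suppose that condition 1 holds, $\tau\le\alpha\lambda\mu/(16\gamma_ns)$, and $\beta_{\min}>2b\tau$. Then sign recovery holds with probability at least $1-2p\,e^{-nk_0\mu^2\alpha^2\tau^2/64}$.
\end{cor}

For fixed $k_0,\mu,\lambda,\alpha$, it therefore suffices that $n\gg\gamma_n^2s^2\log p$, compared with $n\gg\nu_n^4\gamma_n^2s^2(\log p)^2$ in \cite{Li2015}.

\subsection{Graphical Model Learning}

Degree constraints were left outside the framework of \cite{Li2015}. They are covered by Example \ref{ex_logdet}. Let $\theta_{\min}$ be the smallest non-zero absolute entry of $\Theta^*$.

\begin{cor} \label{cor_graph}
Suppose that condition 1 holds for $H=\Sigma\otimes\Sigma$, $\tau\le\alpha/(10\kappa_\Sigma\kappa_\Gamma d)$, and $\theta_{\min}>2\kappa_\Gamma\tau$. Then sign recovery holds whenever $\Vert\hat\Sigma-\Sigma\Vert_{\max}<\alpha\tau/4$.
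\end{cor}

For sub-Gaussian data with bounded variances, $\Vert\hat\Sigma-\Sigma\Vert_{\max}=O(\sqrt{n^{-1}\log p})$ with high probability \cite{Ravikumar2011}. For fixed $\alpha$, the degree then enters through the requirement $n\gg\kappa_\Sigma^2\kappa_\Gamma^2d^2\log p$. The corresponding factor in \cite{Ravikumar2011} is $\max\{\kappa_\Sigma^2\kappa_\Gamma^2,\kappa_\Sigma^6\kappa_\Gamma^4\}$. That paper leaves the diagonal unpenalized; our proof allows this by setting $z_k=0$ on the diagonal.

\section{Discussion} \label{sec_disc}

Theorems \ref{thm_main} and \ref{thm_converse} show that neither the LSSC nor any other third-derivative condition is needed, and they identify the largest linearization error that can be allowed in general. Theorems \ref{thm_lower} and \ref{thm_linear} show that, for logistic regression, the Fisher information does not determine the sample complexity. Designs with $H_{\cSc,\cS}=0$, bounded $b$ and $\beta_{\min}\asymp s^{-1/2}$ can need $s\log p$ samples or $s^2\log p$ samples. The lower bound concerns the estimator \eqref{eq_F} itself, and says nothing against thresholded or non-convex variants such as those in \cite{Loh2017,Wu2019}.

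Several questions are not settled here. We do not characterize the designs that lie between the two regimes. The design in Theorem \ref{thm_lower} is deterministic and does not come from an Ising model, so it gives no lower bound for Ising neighborhood selection. Finally, Theorem \ref{thm_linear} needs a Lipschitz loss, which excludes Poisson and gamma regression.

\appendices

\section{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_lssc}}

We begin with the standard witness lemma \cite{Wainwright2009,Ravikumar2010}.

\begin{lem} \label{lem_witness}
Let $\check\beta$ minimize $F$ among vectors supported on $\cS$, and suppose that $\vert\nabla_jL_n(\check\beta)\vert<\tau$ for all $j\notin\cS$. Then $\check\beta$ minimizes $F$, and every minimizer of $F$ vanishes outside $\cS$.
\end{lem}
\begin{proof}
Convexity and the optimality conditions on $\cS$ give $F(\beta)\ge F(\check\beta)+\sum_{j\notin\cS}(\tau-\vert\nabla_jL_n(\check\beta)\vert)\abs{\beta_j}$ for all $\beta$.
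\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Note that $\tau=\rho-\alpha\rho/2$. Let $e(\delta):=\nabla L_n(\beta^*+\delta)-H\delta$. This map is continuous, because a differentiable convex function is $\mathcal C^1$. For $\delta\in\cT_\rho$, define $\Psi(\delta)$, supported on $\cS$, by
\[
\Psi(\delta)_\cS:=-H_{\cS,\cS}^{-1}\big(\tau z_\cS+e(\delta)_\cS\big).
\]
Then $\norm{(H\Psi(\delta))_\cS}_\infty\le\tau+\Omega(\rho)<\rho$, so $\Psi$ maps the compact convex set $\cT_\rho$ into itself. By Brouwer's theorem it has a fixed point $\check\delta$. The vector $\check\beta:=\beta^*+\check\delta$ satisfies $\nabla_\cS L_n(\check\beta)=-\tau z_\cS$.

By \eqref{eq_box} and condition 3, every point of $\beta^*+\cT_\rho$ has sign $z$. Hence $\check\beta$ minimizes $F$ among vectors supported on $\cS$. Off the support,
\[
\norm{\nabla_{\cSc}L_n(\check\beta)}_\infty=\norm{H_{\cSc,\cS}H_{\cS,\cS}^{-1}(H\check\delta)_\cS+e(\check\delta)_{\cSc}}_\infty\le(1-\alpha)\rho+\Omega(\rho)<\tau ,
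\]
so Lemma \ref{lem_witness} applies.

Suppose that some minimizer lies outside $\beta^*+\cT_\rho$. The segment joining it to $\check\beta$ consists of minimizers supported on $\cS$, and contains a point $\beta^*+\delta$ with $\norm{(H\delta)_\cS}_\infty=\rho$. At that point $\norm{\nabla_\cS L_n}_\infty\ge\rho-\Omega(\rho)>\tau$, which contradicts optimality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_lssc}]
By Example \ref{ex_lssc}, \eqref{eq_window} implies condition 2. It also implies $Ks\rho/\lambda<\lambda$. For $\delta\in\cT_\rho$ and $u\ne0$ supported on $\cS$, the LSSC and \eqref{eq_box} give
\[
u^T\nabla^2L_n(\beta^*+\delta)u\ge(\lambda-K\norm\delta_1)\norm u_2^2>0 .
\]
Thus $F$ is strictly convex on $\beta^*+\cT_\rho$, and the minimizer is unique. The last claim is the condition that the quadratic in \eqref{eq_window} have positive discriminant.
\end{proof}

\section{Proof of Theorem \ref{thm_converse}}

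Extend $\omega$ to an even $\mathcal C^1$ function on $\R$, and let $W$ be an antiderivative. Put $v:=(-1,\dots,-1,1)\in\R^{s+1}$. Let $H$ be symmetric, with $H_{\cS,\cS}=\lambda I$ and $H_{s+1,k}=(1-\alpha)\lambda/s$ for $k\in\cS$. Define
\[
L_n(\beta^*+\Delta):=\frac12\Delta^TH\Delta-\frac s\lambda W(t),\qquad t:=\frac\lambda s\ip v\Delta .
\]
The gradient is $H\Delta-\omega(t)v$, and the Hessian is $H-(\lambda/s)\omega'(t)vv^T$, which equals $H$ at $\beta^*$. With $c_1:=\sup\omega'<1$, the Hessian dominates $H-c_1(\lambda/s)vv^T$. The $(\cS,\cS)$ block of this matrix is at least $(1-c_1)\lambda I$, so the matrix is positive definite once $H_{s+1,s+1}$ is chosen large enough. As $\Delta$ ranges over $\cT_\rho$, the value $t$ ranges over $[-\rho,\rho]$. Hence $\Omega=\omega$.

Suppose that $\hat\beta=\beta^*+\Delta$ has support $\cS$. Let $\hat z$ be its sign vector, and let $\bar z$ be the mean of $\hat z$ on $\cS$. The optimality conditions read
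\[
\lambda\Delta_k+\omega(t)=-\tau\hat z_k\quad(k\in\cS),\qquad \abs{(1-\alpha)t+\omega(t)}\le\tau .
\]
Averaging the equalities gives $t=\omega(t)+\tau\bar z$. If some $\hat z_k=-1$, then $\Delta_k<0$, so $\omega(t)>\tau$ and $t>0$. This violates the inequality. Therefore $\bar z=1$ and $\tau=t-\omega(t)$. The inequality now gives $\omega(t)\le\alpha t/2$, and hence $t\le\rho$. Since $t\mapsto t-\omega(t)$ is increasing, $\rho-\omega(\rho)\ge\tau$. This is the claimed bound $\omega(\rho)\le\alpha\rho/2$.

For the last claim, let $\omega(t)=\eta+Kst^2/(2\lambda^2)$ up to $t_1:=\alpha\lambda^2/(Ks)$, at which point $\omega'(t_1)=\alpha$. Continue it as a $\mathcal C^2$ function with $0\le\omega''\le Ks/\lambda^2$ and $\omega'\le(1+\alpha)/2$. For $u$ supported on $\cS$,
\[
\norm{D^3L_n[u,u]}_\infty=(\lambda/s)^2\abs{\omega''(t)}\ip vu^2\le K\norm u_2^2 ,
\]
which is the LSSC. If $\rho\le t_1$ and \eqref{eq_window} is strictly reversed, then $\omega(\rho)>\alpha\rho/2$. If $\rho>t_1$, then $\omega(\rho)\ge\alpha t_1/2+\alpha(\rho-t_1)>\alpha\rho/2$ in any case. \qed

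\section{Proofs of the Corollaries in Section \ref{sec_appl}}

In each case only condition 2 needs checking, and we use $\tau<\rho\le2\tau$. The concentration inequalities used here and below can be found in \cite{Boucheron2013}.

\subsection{Proof of Corollary \ref{cor_logistic}}
We have $\kappa_ns\rho/\lambda\le\alpha/4$, so Example \ref{ex_logistic} gives $\Omega(\rho)\le\eta+\alpha\rho/4$. By Hoeffding's inequality and normalization, $\mathsf P\{\eta\ge t\}\le2pe^{-2nt^2}$. Take $t=\alpha\tau/4$. \qed

\subsection{Proof of Corollary \ref{cor_random}}
Let $\hat H:=\nabla^2L_n(\beta^*)$ and $\zeta:=\Vert\hat H-H\Vert_{\max}$. For $\delta\in\cT_\rho$ we have $\abs{\ip{x_i}\delta}\le\norm\delta_1\le s\rho/\lambda\le\alpha/4$. By \eqref{eq_logrem}, the remainder relative to $\hat H$ is at most $\delta^T\hat H\delta\le\delta^TH\delta+\zeta\norm\delta_1^2$. Hence
\[
\norm{\nabla L_n(\beta^*+\delta)-H\delta}_\infty\le\eta+\zeta\norm\delta_1+\zeta\norm\delta_1^2+\delta^TH\delta\le\eta+\frac5{16}\zeta+\frac{\alpha\rho}4 .
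\]
Condition 2 follows if $\max\{\eta,\zeta\}<\alpha\tau/6$. Each of the at most $2p^2$ entries involved is an average of independent variables in $[-1,1]$, minus its mean. Hoeffding's inequality and the union bound finish the proof. \qed

\subsection{Proof of Corollary \ref{cor_gamma}}
Example \ref{ex_gamma} gives $\Omega(\rho)\le\eta+\alpha\rho/4$. We have $\nabla_jL_n(\beta^*)=\frac1n\sum_i\tilde x_{ij}(Z_i-1)$, where $Z_i:=y_i\ip{x_i}{\beta^*}$ is gamma distributed with shape $k_0$ and mean one. For $\abs\theta\le k_0/2$ we have $\E e^{\theta(Z_i-1)}\le e^{\theta^2/k_0}$. Chernoff's bound with parameter $k_0\mu^2t/2$ then yields
\[
\mathsf P\{\eta\ge t\}\le2p\,e^{-nk_0\mu^2t^2/4}\qquad\text{for }t\le1/(\mu\gamma_n).
\]
Since $\lambda\le\mu^{-2}$, the value $t=\alpha\tau/4$ is admissible. \qed

\subsection{Proof of Corollary \ref{cor_graph}}
In Example \ref{ex_logdet} we have $q\le\alpha/5$, so $\Omega(\rho)\le\eta+\alpha\rho/4<\alpha\rho/2$. \qed

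\section{Proof of Theorem \ref{thm_lower}}

We take $C_0$ large and $c_0$ small. The range of $n$ is then empty unless $s\ge36$. Put $r:=\lfloor\log_2(p-s-1)\rfloor$, so that $\frac12\log p\le r\le2\log p$, and
\[
m_A:=\lfloor n/(8\kappa^2)\rfloor,\qquad m_B:=\lfloor n/(4s)\rfloor,\qquad m_C:=\lfloor n/(4r)\rfloor .
\]
Each of these integers is at least half of the number being rounded.

\subsection{The Design}
Let $\cS=\{1,\dots,s\}$ and $\beta^*_\cS=\frac{2\ln3}{\kappa\sqrt s}\one$. There are three kinds of rows, and all unspecified entries and rows are zero.
\begin{itemize}
\item Groups $A_1$ and $A_2$ have $m_A$ rows each. On $A_h$ we set $(x_i)_\cS=\frac{h\kappa}{2\sqrt s}\one$. The success probabilities are thus $\sigma(\ln3)=\frac34$ and $\sigma(2\ln3)=\frac9{10}$. Column $s+1$ equals $\frac{24}{25}\kappa$ on $A_1$ and $-\kappa$ on $A_2$.
\item For $l=1,\dots,s-1$, group $B_l$ has $m_B$ rows with $(x_i)_\cS=a_l$, where $(a_l)_k:=\cos(\pi l(k-\frac12)/s)$. These discrete cosine vectors are orthogonal to each other and to $\one$, and $\norm{a_l}_2^2=s/2$. The success probability is $\frac12$.
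\item Groups $C_1,\dots,C_r$ have $m_C$ rows each, with $(x_i)_\cS=0$. On these rows, $2^r$ further columns take all the $\pm1$ patterns that are constant on each group.
\end{itemize}
This uses at most $3n/4$ rows. The design is normalized, and claim 1 is immediate.

Since $\frac3{16}\cdot\frac{24}{25}=2\cdot\frac9{100}$, we have $H_{s+1,\cS}=0$, and hence $H_{\cSc,\cS}=0$. With $P:=I-\one\one^T/s$,
\[
H_{\cS,\cS}=\frac{m_Bs}{8n}\,P+\frac{m_A\kappa^2}{4n}\Big(\frac3{16}+\frac{36}{100}\Big)(I-P).
\]
The two coefficients are at least $1/64$ and $1/120$. Thus $\lambda\ge1/120$ and $b\le2\cdot64+120\le250$. The bound on $\beta_{\min}$ follows from $n\ge C_0\kappa^2s\log p$. This proves claim 2.

\subsection{A Likely Event}
Put $\tau_0:=\frac1{20}\sqrt{r/n}$. Let $\epsilon_1,\epsilon_2$ be the deviations of the average responses on $A_1,A_2$ from their means. Let $\epsilon'_l$ be the same deviation on $B_l$. Define $Z:=\frac1{2n}\sum_{h=1}^r\vert\sum_{i\in C_h}(2y_i-1)\vert$, and consider the event
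\begin{equation}
Z\ge\tau_0,\qquad \norm{\epsilon'}_\infty\le\frac14,\qquad \norm{\epsilon'}_2^2\le\frac{rs}{200m_B},\qquad \max_{h=1,2}\abs{\epsilon_h}\le\frac{n\tau_0}{m_A\kappa}. \label{eq_event}
\end{equation}

A sum of $m$ independent random signs has mean absolute value at least $\sqrt{m/3}$, by H\"older's inequality and its second and fourth moments. Therefore $\E Z\ge r\sqrt{m_C/3}/(2n)\ge2\tau_0$. Changing one response changes $Z$ by at most $1/n$. By the bounded differences inequality, the first bound in \eqref{eq_event} fails with probability at most $e^{-r/24}$.

By Hoeffding's inequality, the second and fourth bounds fail with probabilities at most $2se^{-m_B/8}\le2/p$ and $4e^{-r/25}$. Each $\epsilon'_l$ is sub-Gaussian with variance proxy $1/(4m_B)$, so $\E\exp(m_B\epsilon_l'^2)\le\sqrt2$. By Jensen's and Markov's inequalities, the third bound fails with probability at most $\sqrt2e^{-r/200}$. Hence \eqref{eq_event} has probability at least $1-Cp^{-c}$.

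\subsection{Failure for Every $\tau$}
Assume \eqref{eq_event}, and suppose that for some $\tau$ a minimizer $\hat\beta$ has support $\cS$. Let $\hat z:=\sign\hat\beta_\cS$, and let $\bar z$ be its mean. Write $e_1,e_2$ and $e'_l$ for the fitted probability minus the average response on $A_1,A_2$ and $B_l$. The optimality conditions on $\cS$ and at coordinate $s+1$ are
\begin{equation}
\frac{m_A\kappa}{2n\sqrt s}(e_1+2e_2)\one+\frac{m_B}n\sum_le'_la_l=-\tau\hat z,\qquad \frac{m_A\kappa}n\Big\vert\frac{24}{25}e_1-e_2\Big\vert\le\tau . \label{eq_kkt}
\end{equation}

\emph{Step 1: $\tau\ge\tau_0$.} The fitted probability on the groups $C_h$ is $\frac12$. The largest gradient coordinate among the $2^r$ pattern columns therefore equals $Z$, and optimality gives $\tau\ge Z\ge\tau_0$.

\emph{Step 2: $\abs{\bar z}\ge\frac12$.} Applying $P$ to \eqref{eq_kkt} gives
\begin{equation}
\frac{m_B}n\sum_le'_la_l=-\tau P\hat z . \label{eq_proj}
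\end{equation}
Put $\theta_l:=\ip{a_l}{\hat\beta_\cS}$. Since $\ip{P\hat z}{\hat\beta_\cS}=\Vert\hat\beta\Vert_1-\bar z\sum_k\hat\beta_k\ge0$, we obtain $\sum_le'_l\theta_l\le0$. Let $\bar\theta_l:=\sigma^{-1}(\frac12+\epsilon'_l)$. Then $\vert\bar\theta_l\vert\le\frac{16}3\abs{\epsilon'_l}$, and $e'_l(\theta_l-\bar\theta_l)\ge4e_l'^2$ because $\sigma'\le\frac14$. Summing over $l$,
\[
4\norm{e'}_2^2\le-\sum_le'_l\bar\theta_l\le\frac{16}3\norm{e'}_2\norm{\epsilon'}_2 ,
\]
so $\norm{e'}_2\le\frac43\norm{\epsilon'}_2$. Taking squared norms in \eqref{eq_proj} and dividing by $s$,
\[
\tau^2(1-\bar z^2)=\frac{m_B^2}{2n^2}\norm{e'}_2^2\le\frac89\cdot\frac{m_Bs}n\cdot\frac r{200n}\le\frac49\tau_0^2 .
\]
Step 1 now gives $\abs{\bar z}\ge\frac12$.

\emph{Step 3: $\tau$ is at most of order $1/(\kappa s)$.} Put $t:=n\tau/(m_A\kappa)$. By Step 1, $\abs{\epsilon_1},\abs{\epsilon_2}\le t$. By \eqref{eq_kkt} and Step 2,
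\begin{equation}
\abs{e_1+2e_2}\ge t\sqrt s,\qquad \Big\vert\frac{24}{25}e_1-e_2\Big\vert\le t . \label{eq_two}
\end{equation}
Let $u$ be the fitted probability on $A_1$, and put $v:=u-\frac34$. The fitted probability on $A_2$ is $\Phi(u):=u^2/(u^2+(1-u)^2)$. Thus $e_1=v-\epsilon_1$ and $e_2=\Phi(u)-\frac9{10}-\epsilon_2$. On $[0,1]$ we have $0\le\Phi'\le2$, and expanding the products verifies that
\[
\frac9{10}+\frac{24}{25}v-\Phi(u)=\frac{(4u-3)^2(6u+1)}{50\,(u^2+(1-u)^2)}\ge\frac8{25}v^2 .
\]
The first inequality in \eqref{eq_two} gives $t\sqrt s\le5\abs v+3t$, so $\abs v\ge t\sqrt s/10$. The second gives $\frac8{25}v^2\le3t$. Together they imply $t\le1000/s$.

Finally, Step 1 gives $t\ge8\kappa\tau_0=\frac25\kappa\sqrt{r/n}$. Hence $n\ge\kappa^2s^2r/2500^2$, which contradicts $n\le c_0\kappa^2s^2\log p$ for small $c_0$. \qed

\section{Proof of Theorem \ref{thm_linear}}

In this appendix, constants depend only on $M$ and $\chi$. Since $\ell\ge0$, $F$ is coercive. For each $k\in\{1,\dots,p\}$, let $\beta^{(k)}$ be the minimizer of $F$, among vectors supported on $\cS\setminus k$, that has the least $\ell_2$-norm. Put $G_k:=-\nabla_kL_n(\beta^{(k)})$.

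\begin{lem} \label{lem_loo}
If $\abs{G_k}<\tau$ for all $k\notin\cS$, and $z_kG_k>\tau$ for all $k\in\cS$, then sign recovery holds.
\end{lem}
\begin{proof}
For $k\notin\cS$, the vector $\beta^{(k)}$ is one and the same minimizer over $\cS$. By Lemma \ref{lem_witness}, every minimizer of $F$ is supported on $\cS$. Fix $k\in\cS$, and let $\beta$ be supported on $\cS$ with $z_k\beta_k\le0$. Convexity and the optimality conditions on $\cS\setminus k$ give
\[
F(\beta)\ge F(\beta^{(k)})-G_k\beta_k+\tau\abs{\beta_k}\ge F(\beta^{(k)}).
\]
However, increasing $z_k\beta^{(k)}_k$ slightly from zero decreases $F$ strictly, because $z_kG_k>\tau$. So $\beta$ is not a minimizer.
\end{proof}

Fix $k$, and let $\mathcal F$ be the $\sigma$-field generated by all the pairs $((x_i)_{\cS\setminus k},y_i)$. The residuals $\psi_i:=\psi(y_i,\ip{x_i}{\beta^{(k)}})$ are $\mathcal F$-measurable and bounded by $M$. Let $\xi_{ik}$ be the copy of $\xi_k$ in the $i$-th sample. Since $\Vert\nabla_{\cS\setminus k}L_n(\beta^{(k)})\Vert_\infty\le\tau$, we have
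\begin{equation}
\abs{G_k-U_k}\le\tau\norm{w_k}_1,\qquad U_k:=\frac1n\sum_i\xi_{ik}\psi_i . \label{eq_GU}
\end{equation}
By (B), $w_k$ is the vector of least-squares coefficients of $x_k$ on $x_{\cS\setminus k}$. For $k\notin\cS$, condition 1 therefore gives $\norm{w_k}_1\le1-\alpha$. For $k\in\cS$, the $k$-th row of $\Sigma_{\cS,\cS}^{-1}$ is $(1,-w_k)/\E\xi_k^2$ up to ordering, and so $1+\norm{w_k}_1\le M^2b$.

\subsection{Inactive Coordinates}
Let $k\notin\cS$. The response depends on $x$ only through $x_\cS$. Given $\mathcal F$, the $\xi_{ik}$ are therefore independent and satisfy the moment bound in (B). Hence $\abs{U_k}<\alpha\tau$, and so $\abs{G_k}<\tau$, except with probability $2e^{-n\alpha^2\tau^2/(2M^4)}$.

\subsection{Active Coordinates}
Let $k\in\cS$. Write $\xi:=\xi_k$ and $\ip x{\beta^*}=a+\beta_k^*\xi$, where $a$ is a linear function of $x_{\cS\setminus k}$. The two terms are orthogonal, so $\E a^2\le M^2$ and $\abs{\beta^*_k}\le M^2$.

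\emph{Step 1: the law of $\xi$ given the response.} Let $\mathsf E_0$ denote integration over the law of $\xi$ given $x_{\cS\setminus k}$, with $y$ held fixed. By Bayes' rule, the law of $\xi$ given $(x_{\cS\setminus k},y)$ has density $\Lambda/\mathsf E_0\Lambda$ with respect to that law, where
\[
\Lambda:=\frac{f(y\mid a+\beta_k^*\xi)}{f(y\mid a)},\qquad \abs{\ln\Lambda}\le M\abs{\beta_k^*\xi}\le M^3\abs\xi .
\]
Jensen's inequality gives $\mathsf E_0\Lambda\ge e^{-M^4}$. By the Cauchy--Schwarz inequality and (B),
\[
\E\big[e^{\xi^2/(8M^2)}\mid x_{\cS\setminus k},y\big]\le e^{M^4}\big(\mathsf E_0e^{\xi^2/(4M^2)}\big)^{1/2}\big(\mathsf E_0e^{2M^3\abs\xi}\big)^{1/2}\le C .
\]
Put $\bar\xi:=\E[\xi\mid x_{\cS\setminus k},y]$. Since $\mathsf E_0\xi=0$ and $\abs{\Lambda-1}\le M\abs{\beta_k^*\xi}e^{M^3\abs\xi}$,
\begin{equation}
\vert\bar\xi\vert=\frac{\abs{\mathsf E_0[\xi(\Lambda-1)]}}{\mathsf E_0\Lambda}\le C\abs{\beta_k^*}. \label{eq_postmean}
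\end{equation}
Given $\mathcal F$, the variables $\xi_{ik}-\bar\xi_i$ are thus independent, centered and uniformly sub-Gaussian. Except with probability $2e^{-cn\tau^2}$,
\begin{equation}
\Big\vert U_k-\frac1n\sum_i\bar\xi_i\psi_i\Big\vert\le\tau . \label{eq_fluct}
\end{equation}

\emph{Step 2: the drift for a fixed fit.} For $\theta$ supported on $\cS\setminus k$, let $t:=\ip x\theta$ and $h_\theta:=z_k\bar\xi\,\psi(y,t)$. Both $a$ and $t$ are functions of $x_{\cS\setminus k}$, and so
\[
\E h_\theta=z_k\E[\xi\psi(y,t)]=\E\big[z_k\xi\,\big(g(a+\beta_k^*\xi,t)-g(a,t)\big)\big].
\]
By (A), the last integrand is non-negative. By (B), we can choose $R$, depending only on $M$, with $\mathsf E_0[\xi^2;\,\abs\xi\le R]\ge1/(2M^2)$. On the event $\{\abs a\le2M,\ \abs\xi\le R\}$, the integrand is at least $\abs{\beta_k^*}\xi^2\min_{\abs u\le2M+M^2R}\chi(u)$. Also $\mathsf P\{\abs a\le2M\}\ge3/4$. Hence there is $c_1>0$ such that $\E h_\theta\ge3c_1\abs{\beta_k^*}$ for \emph{every} $\theta$.

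\emph{Step 3: uniformity in the fit.} We use the following consequence of \cite[Thms.~2.6.7 and 2.14.1]{vdVW1996}. Take a class of functions bounded by $B$ whose subgraphs have VC dimension at most $V$, and multiply it by a fixed function bounded by $B'$. Then the expected supremum of the deviations between sample means and expectations is at most $CBB'\sqrt{V/n}$.

The function $\psi(y,\cdot)$ is continuous and non-increasing. The subgraph $\{(x,y,v):v<\psi(y,\ip x\theta)\}$ therefore has the form $\{\ip x\theta<T(y,v)\}$, for a fixed function $T$ with values in $[-\infty,\infty]$. Such sets have VC dimension at most $s$. By \eqref{eq_postmean},
\[
\E\sup_\theta\Big\vert\frac1n\sum_ih_\theta(x_i,y_i)-\E h_\theta\Big\vert\le C\abs{\beta_k^*}\sqrt{s/n}\le c_1\abs{\beta_k^*}
\]
when $n$ is at least a large multiple of $s$. By the bounded differences inequality, the supremum is at most $2c_1\abs{\beta_k^*}$, except with probability $e^{-cn}$. Taking $\theta=\beta^{(k)}$ gives $\frac{z_k}n\sum_i\bar\xi_i\psi_i\ge c_1\abs{\beta_k^*}$.

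Combining this with \eqref{eq_GU} and \eqref{eq_fluct}, we obtain
\[
z_kG_k\ge c_1\beta_{\min}-\tau(1+\norm{w_k}_1)\ge c_1\beta_{\min}-M^2b\tau .
\]
Since $M^2b\ge1$, this exceeds $\tau$ when $\beta_{\min}>2M^2b\tau/c_1$. A union bound over $k$ and Lemma \ref{lem_loo} prove the first claim.

For the second claim, note that $\lambda\ge1/b$, so that $s\beta_{\min}^2/b\le\E\ip x{\beta^*}^2\le M^2$. As $b\ge M^{-2}$, it follows that $b^2\beta_{\min}^{-2}\ge s/M^4$. Thus \eqref{eq_linear} implies both $\beta_{\min}\ge Cb\tau$ and $n\ge Cs\log p$, and the failure probability is at most $3/p$. \qed

\end{document}
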